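\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bI}{\mathbf I}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\oJ}{\overline J}
\newcommand{\uJ}{\underline J}
\newcommand{\ok}{\overline\kappa}
\newcommand{\uk}{\underline\kappa}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the limit law for the Wasserstein distance\\
between mixing measures in topic models}
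\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bing, Bunea and Niles-Weed derived the limiting distribution of an estimator of
the Wasserstein distance between the mixing measures of two documents in a topic
model, allowing sparse weights, estimated topics and a growing dictionary. We
give a short, self-contained proof, built on a least squares identity, one
optimality inequality and two variance computations. The original statement
needs a correction when some words have probability zero, as we show by example.
We prove it for the original estimator under a support property that the
original proof also uses, with weaker rate conditions. We also prove it under
the original hypotheses alone, when the de-biasing step sums over the observed
words.
\end{abstract}

\section{Introduction}

This note concerns inference for the Wasserstein distance between mixing
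measures in topic models. Bing, Bunea and Niles-Weed \cite{BBN} characterize
this distance by a convexity argument, bound its minimax risk from below, and
develop an inference theory, which they single out as their main statistical
contribution. The central result of that theory is the limit law
\cite[Theorem 5]{BBN}, which rests on the asymptotic normality of a de-biased
estimator of the mixture weights \cite[Theorems 4, 8 and 9]{BBN}. These results
are our subject. We do not revisit the other parts of \cite{BBN}.

The original argument uses eleven lemmas, the finite sample theory of the
maximum likelihood estimator in \cite{BBSW}, and a directional delta method. We
know of no other proof. Ours occupies Appendices \ref{app_exp} and
\ref{app_limit}. Its only outside ingredients are the Lindeberg--Feller theorem
and basic facts on weak convergence.

The theorem cannot be proved exactly as printed, because it is false in that
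form (Example \ref{ex}). The de-biasing step sums over the fitted support
$\wh J$ of the word distribution, and \cite[Lemma 3]{BBN} asserts that $\wh J$
equals the true support $\oJ$. The proof there gives only $\oJ\subseteq\wh J$,
and the reverse inclusion can fail. One argument gives us both of the following.
\begin{enumerate}
\item[(a)] The theorem holds for the original estimator whenever
$\PP(\wh J\subseteq\oJ)\to1$. This is automatic if all words have positive
probability. For fixed parameters it is also necessary for the asserted normal
limit of the weights.
\item[(b)] The theorem holds under the printed hypotheses, with no support
condition, if $\wh J$ is replaced by the set of observed words.
\end{enumerate}

\section{Our contributions}

\subsection{Background on topic models}

A corpus consists of $n$ independent documents of $N$ words each. The topic
matrix $A\in\RR^{p\times K}$ has columns $A_k$ in the probability simplex
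$\Delta_p$, and rows $a_j\in\RR^K$. A document with weights $\alpha\in\Delta_K$
has word distribution $r=A\alpha$ and word frequencies $X$, where
$NX\sim\mathrm{Multinomial}_p(N,r)$. Limits are taken as $n,N\to\infty$ with $K$
fixed. All other parameters may vary with $n$ and $N$.

Let $\wh A$ be an estimator of $A$ with columns $\wh A_k\in\Delta_p$ and rows
$\wh a_j$. It may depend on $X$ in any way. Define
\[
\wh\alpha\in\operatorname*{argmax}_{\beta\in\Delta_K}
\sum_{j:X_j>0}X_j\log(\wh a_j^\top\beta),\qquad \wh r=\wh A\wh\alpha,
\]
\[
\oJ=\supp(r),\qquad \wh J=\supp(\wh r),\qquad \uJ=\{j:r_j>5\log(p)/N\}.
\]
Given a set of words $J$, the de-biased estimator is
\begin{equation}\label{def_est}
\wt\alpha=\wh\alpha+\wh V^{+}\sum_{j\in J}\frac{X_j-\wh r_j}{\wh r_j}\,\wh a_j,
\qquad \wh V=\sum_{j\in J}\frac{\wh a_j\wh a_j^\top}{\wh r_j},
\end{equation}
where $^+$ denotes the Moore--Penrose inverse. The estimator of \cite{BBN}
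takes $J=\wh J$. The target covariance is
\[
\Sigma=H^{-1}-\alpha\alpha^\top,\qquad
H=\sum_{j\in\oJ}\frac{a_ja_j^\top}{r_j}.
\]

Now take two documents, marked by superscripts $(1)$ and $(2)$, and a metric $d$
on $\Delta_p$. Put $u=\alpha^{(1)}-\alpha^{(2)}$,
$\wt u=\wt\alpha^{(1)}-\wt\alpha^{(2)}$ and
\[
\cF=\{f\in\RR^K: f_1=0,\ f_k-f_\ell\le d(A_k,A_\ell)\text{ for all }k,\ell\}.
\]
Define $\wh\cF$ likewise from $\wh A$. The Wasserstein distance between the
mixing measures $\sum_k\alpha^{(i)}_k\delta_{A_k}$, written in its dual form,
its estimator, and the optimal face are
\[
W=\max_{f\in\cF}f^\top u,\qquad
\wt W=\max_{f\in\wh\cF}f^\top\wt u,\qquad
\cF'=\{f\in\cF:f^\top u=W\}.
\]

\subsection{The simplification and its relation to earlier work}

First, $\wh V\wh\alpha=\sum_{j\in J}\wh a_j$. When $\wh V$ is invertible,
$\wh\alpha$ therefore cancels from \eqref{def_est}, leaving
\begin{equation}\label{wls}
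\wt\alpha=\wh V^{-1}\sum_{j\in J}\frac{X_j\wh a_j}{\wh r_j}
=\operatorname*{argmin}_{\beta\in\RR^K}q(\beta),\qquad
q(\beta)=\sum_{j\in J}\frac{(X_j-\wh a_j^\top\beta)^2}{\wh r_j}.
\end{equation}
The constrained estimator $\wh\alpha$ enters only through the weights, so the
bias term and Lagrange multipliers of \cite{BBN} disappear. The identity is the
classical equivalence between Fisher scoring and reweighted least squares
\cite{NW,CFY}, and $q$ is a minimum chi-square criterion of the kind studied by
Neyman \cite{Ney}.

Second, we obtain the rate of $\wh\alpha$ in one pass. Rescaling by $H$, and
turning optimality into a quadratic inequality, are both taken from
\cite{BBSW}. That paper proves a crude rate and then refines it by concentration
inequalities. We keep the unknown error in the denominator of the inequality and
solve for it. This is the localization device of self-concordant analysis
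\cite{Bach,OB}. As $K$ is fixed, second moments then suffice.

Third, $\cF$ is a polytope, so inspecting its vertices replaces the delta
method. Limits given by a maximum over the optimal face are due, for finite
spaces, to Sommerfeld and Munk \cite{SM}. Estimated costs are treated in
\cite{HMWM}, where weak convergence of the estimated measures is a hypothesis.
We compare $\wh\cF$ with $\cF$ by McShane's formula \cite{McS}, as does
\cite[Lemma 2]{BBN}.

\section{Inference for the Wasserstein distance between mixing measures}

\subsection{Assumptions}

For one document, define
\[
\rho=\max_{j\in\oJ}\frac{\|a_j\|_\infty}{r_j}\ge1,\qquad
\kappa=\min_{v\ne0}\frac{\sum_{j\in\oJ}|a_j^\top v|}{\|v\|_1}\le1,\qquad
B=\frac\rho\kappa,
\]
and measure the error in the topics by
\[
e_j=\frac{\|\wh a_j-a_j\|_\infty}{r_j}\quad(j\in\oJ),\qquad
\epsilon=\sum_{j\in\oJ}(r_j+X_j)e_j .
\]

\begin{assumption}\label{ass_rate}
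$B=o(\sqrt N)$, \ $B\epsilon=o_\PP(N^{-1/2})$, \ and \
$\PP(\max_{j\in\oJ}e_j\le1/2)\to1$.
\end{assumption}

\begin{assumption}\label{ass_set}
Either (a) $J=\wh J$ and $\PP(\wh J\subseteq\oJ)\to1$, or (b) $J=\supp(X)$ and
$|\oJ\setminus\uJ|=O(1)$.
\end{assumption}

\begin{assumption}\label{ass_d}
$D:=\max_{k,\ell}d(A_k,A_\ell)=O(1)$ \ and \
$\max_kd(\wh A_k,A_k)=o_\PP(N^{-1/2})$.
\end{assumption}

We recall the hypotheses of \cite{BBN} for comparison. Let $L=n\vee p\vee N$.
Let $\rho_0=(1\vee\xi)/\alpha_{\min}$, where $\alpha_{\min}$ is the least
positive weight and
$\xi=\max_{j\in\oJ}\max_{k:\alpha_k=0}A_{jk}/\sum_{k:\alpha_k>0}A_{jk}$. Two
restricted condition numbers $\uk_\tau$ and $\ok_K$ appear. We need only that
$\ok_K$ is a lower bound for $\kappa$, which is its role in \cite{BBN}. Put
\[
\eta_1=\max_k\|\wh A_k-A_k\|_1,\qquad
\eta_\infty=\max_j\|\wh a_j-a_j\|_\infty/\|a_j\|_\infty .
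\]
Theorems 5 and 9 of \cite{BBN}, and Theorem 4 as a special case, assume
\begin{gather}
|\oJ\setminus\uJ|=O(1),\qquad
\frac{\rho_0^3\log^2L}{(\uk_\tau^4\wedge\ok_K^2)N}\to0,\label{C1}\\
\EE\eta_1+\EE\eta_\infty\lesssim\sqrt{\frac{p\log L}{nN}},\qquad
\frac{\rho_0^2\,p\log L}{\ok_K^2\,n}\to0.\label{C2}
\end{gather}
Theorem 8 of \cite{BBN} replaces \eqref{C2} by deterministic bounds which give,
with probability tending to one,
\begin{equation}\label{C3}
2\rho_0\eta_\infty\le1,\qquad \sqrt N\rho_0\eta_1/\ok_K\le o(1).
\end{equation}
Theorem 5 also assumes $2d(v,w)\le C_d\|v-w\|_1$ with $C_d=O(1)$, and that
$\Sigma^{(1)}+\Sigma^{(2)}$ converges.

\begin{lemma}\label{lem_hyp}
Condition \eqref{C1}, with either \eqref{C2} or \eqref{C3}, implies Assumption
\ref{ass_rate} and $\rho^3=o(N)$. With the bound on $d$ above, it also implies
Assumption \ref{ass_d}.
\end{lemma}

The requirement on $\uJ$ in Assumption \ref{ass_set}(b) is part of \eqref{C1},
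so option (b) adds no hypothesis to those of \cite{BBN}. Option (a) does not
need that requirement, and so allows most words of positive probability to go
unobserved.

\subsection{Asymptotic normality of the mixture weight estimator}

\begin{theorem}\label{thm_exp}
Under Assumptions \ref{ass_rate} and \ref{ass_set},
\[
H^{1/2}(\wt\alpha-\alpha)=S+o_\PP(N^{-1/2}),\qquad
S=H^{-1/2}\sum_{j\in\oJ}\frac{X_j-r_j}{r_j}\,a_j .
\]
\end{theorem}

In particular, the two choices of $J$ are asymptotically equivalent when both
options of Assumption \ref{ass_set} apply. To state the result in the
normalization of \cite[Theorems 4, 8 and 9]{BBN}, write
$\Sigma=U\Lambda U^\top$ with decreasing eigenvalues, and set
$\Sigma^{+1/2}=(\Lambda^+)^{1/2}U^\top$.

\begin{corollary}\label{cor}
If, in addition, $\rho^3=o(N)$, then
$\sqrt N\,\Sigma^{+1/2}(\wt\alpha-\alpha)\overset d\to
\cN_K(0,\diag(\bI_{K-1},0))$.
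\end{corollary}

\subsection{The limiting distribution of the distance estimator}

Let $\gamma$ be the smallest positive value of $W-f^\top u$ over the vertices
$f$ of $\cF$, with $\gamma=\infty$ if there is none. Define
\[
\phi_N(x)=\max_{f\in\cF}\bigl\{f^\top x-\sqrt N\,(W-f^\top u)\bigr\}.
\]

\begin{theorem}\label{thm_main}
Suppose that both documents satisfy Assumptions \ref{ass_rate} and
\ref{ass_set}, that Assumption \ref{ass_d} holds, and that
$\Sigma^{(1)}+\Sigma^{(2)}\to Q$. Let $Z\sim\cN_K(0,Q)$.
\begin{enumerate}
\item[(i)] If $\cF$ and $u$ do not depend on $n$ and $N$, then
\[
\sqrt N\,(\wt W-W)\overset d\to\max_{f\in\cF'}f^\top Z .
\]
\item[(ii)] In general, the bounded Lipschitz distance between the laws of
$\sqrt N(\wt W-W)$ and $\phi_N(Z)$ tends to zero. If $\sqrt N\gamma\to\infty$,
then $\phi_N(Z)$ may be replaced by $\max_{f\in\cF'}f^\top Z$.
\end{enumerate}
\end{theorem}

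\begin{remark}
Part (i) is the conclusion of \cite[Theorem 5]{BBN}, whose proof applies the
delta method at a fixed pair $(\cF,u)$. Part (ii) covers all other sequences.
Its condition on $\gamma$ cannot simply be dropped. For $K=2$ and
$u=N^{-1/2}(-1,1)$ we have $\phi_N(Z)=D(|Z_2+1|-1)$, whereas the maximum over
$\cF'$ is $DZ_2$.
\end{remark}

\subsection{The support condition}

This subsection is not used in the proofs of the results above. It explains when
the original choice $J=\wh J$ is valid. By \eqref{wls}, a word in
$\wh J\setminus\oJ$ has count zero and a very large weight, so it acts as a
linear constraint on $\wt\alpha$.

\begin{proposition}\label{prop_nec}
Let $p$, $A$ and $\alpha$ be fixed, with $\kappa>0$ and no zero row in $A$. Let
$\eta_1=o_\PP(N^{-1/2})$ and $J=\wh J$. Then, for every $j\notin\oJ$,
\begin{equation}\label{pinned}
\mathbf 1\{j\in\wh J\}\,\sqrt N\,a_j^\top(\wt\alpha-\alpha)=o_\PP(1).
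\end{equation}
Moreover, $\sqrt N(\wt\alpha-\alpha)\overset d\to\cN_K(0,\Sigma)$ if and only if
$\PP(\wh J\subseteq\oJ)\to1$.
\end{proposition}

\begin{example}\label{ex}
Take $n=N$, let $d$ be the total variation distance, and set
\[
A_1=(\tfrac12,\tfrac12,0),\qquad A_2=(0,\tfrac12,\tfrac12),\qquad
\alpha^{(1)}=\alpha^{(2)}=(1,0).
\]
Form $\wh A$ by mixing each column of $A$ with the uniform distribution, giving
the latter weight $1/N$. Both topics have anchor words, and \eqref{C1} and
\eqref{C2} hold. Here $W=0$ and $\Sigma_{22}=4$, so \cite[Theorem 5]{BBN}
predicts that $\sqrt N\,\wt W$ tends to $|Z_2|/2$ with $Z_2\sim\cN(0,8)$.
However, $3\in\wh J\setminus\oJ$ always, so \eqref{pinned} gives
$\sqrt N\wt\alpha^{(i)}_2=o_\PP(1)$ for both documents. Hence
\[
\sqrt N\,\wt W=d(\wh A_1,\wh A_2)\,\sqrt N\,
\bigl|\wt\alpha^{(1)}_2-\wt\alpha^{(2)}_2\bigr|=o_\PP(1).
\]
\end{example}

Assumption \ref{ass_set}(a) does hold for sparse $r$ when $\wh A$ keeps the
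relevant zeros and a margin condition holds; compare the support recovery
results of \cite{BBSW}. Let $m_k=\sum_{j\notin\oJ}A_{jk}$.

\begin{proposition}\label{prop_suf}
Suppose that Assumption \ref{ass_rate} holds and that
$\sqrt{N/\rho}\,\min\{m_k:m_k>0\}\to\infty$, where $\min\emptyset=\infty$.
Suppose also that, with probability tending to one, $\wh A_{jk}=0$ whenever
$j\notin\oJ$ and $A_{jk}=0$. Then $\PP(\wh J\subseteq\oJ)\to1$.
\end{proposition}

\appendix
\section{Proofs}

Unmarked sums run over $j\in\oJ$, which contains $\supp(X)$ almost surely. We
write $\|\cdot\|$ for the Euclidean and operator norms. We work on the event
$\max_je_j\le1/2$, and intersect it with finitely many other events of
probability tending to one as they arise. In Appendix \ref{app_exp}, the
constants in $O(\cdot)$ are absolute.

\subsection{Proof of Theorem \ref{thm_exp}}\label{app_exp}

\paragraph{Step 1: rescaling.}
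By Cauchy--Schwarz, $\kappa\|v\|_1\le\sum|a_j^\top v|\le\|H^{1/2}v\|$. Thus $H$
is invertible and, by duality, $\|H^{-1/2}b\|\le\|b\|_\infty/\kappa$. The
vectors $z_j=H^{-1/2}a_j/r_j$ therefore satisfy
\[
\|z_j\|\le B,\qquad\sum r_jz_jz_j^\top=\bI_K,\qquad\sum r_j\|z_j\|^2=K.
\]
Both $S=\sum(X_j-r_j)z_j$ and $E:=\sum(X_j-r_j)z_jz_j^\top$ are centered
averages over $N$ independent words. Hence
\begin{equation}\label{var}
\EE\|S\|^2\le\frac KN,\qquad
\EE\|E\|_F^2\le\frac1N\sum r_j\|z_j\|^4\le\frac{KB^2}N\to0 .
\end{equation}

Let $j\in\oJ$, and let $\beta\in\Delta_K$ satisfy $a_j^\top\beta\ge3r_j/4$. Then
$|(\wh a_j-a_j)^\top\beta|\le r_je_j$, so $\wh a_j^\top\beta\ge r_j/4$, and
\[
\frac{\wh a_j}{\wh a_j^\top\beta}-\frac{a_j}{a_j^\top\beta}
=\frac{\wh a_j-a_j}{\wh a_j^\top\beta}
-\frac{a_j}{a_j^\top\beta}\,\frac{(\wh a_j-a_j)^\top\beta}{\wh a_j^\top\beta}
\]
has sup-norm at most $4e_j+\frac{16}3\rho e_j\le10\rho e_j$. Consequently
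$y_j(\beta):=H^{-1/2}\wh a_j/(\wh a_j^\top\beta)$ satisfies
\begin{equation}\label{pert}
\Bigl\|y_j(\beta)-\frac{r_j}{a_j^\top\beta}\,z_j\Bigr\|\le10Be_j,
\qquad\|y_j(\beta)\|\le7B .
\end{equation}
Note also that $B^2\epsilon=(B/\sqrt N)(\sqrt NB\epsilon)=o_\PP(1)$.

\paragraph{Step 2: the rate of $\wh\alpha$.}
Put $h=H^{1/2}(\wh\alpha-\alpha)$ and $y_j=y_j(\alpha)$. The log-likelihood is
finite at $\alpha$, and hence at $\wh\alpha$. So, whenever $X_j>0$,
\[
0<\wh r_j/(\wh a_j^\top\alpha)=1+y_j^\top h\le1+7B\|h\|.
\]
Moving from $\wh\alpha$ towards $\alpha$ cannot increase the log-likelihood.
Differentiating in this direction gives
$\sum_{j:X_j>0}X_j\,y_j^\top h/(1+y_j^\top h)\ge0$. Use
$x/(1+x)=x-x^2/(1+x)$ and then \eqref{pert} to obtain
\[
\frac{\sum X_j(y_j^\top h)^2}{1+7B\|h\|}\le\sum X_jy_j^\top h
\le\sum r_jz_j^\top h+s\|h\|,\qquad s:=\|S\|+10B\epsilon .
\]
Here $\sum r_jz_j^\top h=\sum a_j^\top\wh\alpha-1\le0$. Also, by \eqref{var} and
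\eqref{pert},
\[
\sum X_jy_jy_j^\top=\bI_K+E+O(B^2\epsilon)\succeq\tfrac12\bI_K .
\]
Therefore $\|h\|\le2s(1+7B\|h\|)$. Since $s=O_\PP(N^{-1/2})$, we have
$Bs=o_\PP(1)$, and so
\begin{equation}\label{rate}
\|h\|\le4s=O_\PP(N^{-1/2}).
\end{equation}

Let $t_j=z_j^\top h$, so that $a_j^\top\wh\alpha=r_j(1+t_j)$. As
$\max_j|t_j|\le B\|h\|=o_\PP(1)$, we may assume $\max_j|t_j|\le1/4$. Then
\eqref{pert} applies to $\wh y_j:=y_j(\wh\alpha)$, and for all $j\in\oJ$,
\begin{equation}\label{weights}
\wh y_j=\frac{z_j}{1+t_j}+O(Be_j),\qquad
\wh r_j=r_j(1+t_j)+O(r_je_j),\qquad \frac{r_j}4\le\wh r_j\le2r_j .
\end{equation}
In particular, $\oJ\subseteq\wh J$. So far only Assumption \ref{ass_rate} has
been used.

\paragraph{Step 3: the least squares expansion.}
Under either option of Assumption \ref{ass_set}, we have
$\supp(X)\subseteq J\subseteq\oJ$ and
\[
\mu:=\sum_{j\in\oJ\setminus J}r_j=O_\PP(1/N).
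\]
Indeed, $\mu=0$ under (a). Under (b), since $xe^{-x/2}\le1$,
\begin{equation}\label{missing}
N\,\EE\mu\le\sum Nr_je^{-Nr_j}\le\sum e^{-Nr_j/2}
\le|\oJ\setminus\uJ|+p^{-3/2}=O(1).
\end{equation}
Define
\[
M=H^{-1/2}\wh VH^{-1/2}=\sum_{j\in J}\wh r_j\wh y_j\wh y_j^\top,\qquad
T=\sum_{j\in J}(X_j-\wh a_j^\top\alpha)\,\wh y_j .
\]
If $M$ is invertible, \eqref{wls} says that $H^{1/2}(\wt\alpha-\alpha)=M^{-1}T$.
Extending the sums from $J$ to $\oJ$ adds only words with $X_j=0$, so it changes
$M$ by $O(B^2\mu)$ and $T$ by $O(B\mu)$. Substituting \eqref{weights} and
$\wh a_j^\top\alpha=r_j+O(r_je_j)$ then gives
\begin{align*}
M&=\sum\frac{r_jz_jz_j^\top}{1+t_j}+O\bigl(B^2(\epsilon+\mu)\bigr)
=\bI_K+o_\PP(1),\\
T&=\sum\frac{(X_j-r_j)z_j}{1+t_j}+O\bigl(B(\epsilon+\mu)\bigr).
\end{align*}
Finally, $1/(1+t)=1-t+t^2/(1+t)$ and
$\sum(X_j+r_j)t_j^2=h^\top(2\bI_K+E)h$. Thus, by \eqref{var} and \eqref{rate},
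\[
\sum\frac{(X_j-r_j)z_j}{1+t_j}
=S-Eh+O\bigl(B\,h^\top(2\bI_K+E)h\bigr)=S+O_\PP(B/N).
\]
Hence $T=S+o_\PP(N^{-1/2})$, and $M^{-1}T=S+o_\PP(N^{-1/2})$. \qed

\subsection{Proof of Theorem \ref{thm_main}}\label{app_limit}

\paragraph{Step 1: the weights.}
For one document, $H\alpha=\sum a_j$. So $\theta:=\sum r_jz_j=H^{1/2}\alpha$ is
a unit vector, and
\begin{equation}\label{cov}
\operatorname{Cov}(\sqrt NS)=P:=\bI_K-\theta\theta^\top,\qquad
H^{-1/2}PH^{-1/2}=\Sigma .
\end{equation}
The matrices $\Sigma^{(i)}$ are positive semi-definite with convergent sum, so
they are bounded, and so are the $(H^{(i)})^{-1}$. By Theorem \ref{thm_exp},
$G:=\sqrt N(\wt u-u)$ is therefore within $o_\PP(1)$ of a sum of $2N$
independent centered vectors, with total covariance
$\Sigma^{(1)}+\Sigma^{(2)}\to Q$. Their norms are uniformly $o(1)$, because
$B=o(\sqrt N)$ for each document. The Lindeberg--Feller theorem
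\cite[Proposition 2.27]{vdV} gives $G\overset d\to Z$.

\paragraph{Step 2: the estimated costs.}
Let $\omega=2\max_kd(\wh A_k,A_k)$. Given $f\in\cF$, put
$g_k=\min_\ell\{f_\ell+d(\wh A_k,\wh A_\ell)\}$. The triangle inequality gives
$g_k-g_\ell\le d(\wh A_k,\wh A_\ell)$ and $f_k-\omega\le g_k\le f_k$. So
$(g_k-g_1)_k$ lies in $\wh\cF$, within $\omega$ of $f$ in sup-norm. The same
holds with $\cF$ and $\wh\cF$ exchanged. Hence
$|\wt W-\max_{f\in\cF}f^\top\wt u|\le\omega\|\wt u\|_1=o_\PP(N^{-1/2})$, that is,
\[
\sqrt N\,(\wt W-W)=\phi_N(G)+o_\PP(1).
\]

\paragraph{Step 3: the optimal face.}
Every $f\in\cF$ has $\|f\|_\infty\le D$, so the functions $\phi_N$ are uniformly
Lipschitz. Weak convergence is uniform over test functions with a common bound
and Lipschitz constant. The first claim of (ii) follows.

The maximum defining $\phi_N(x)$ is attained at a vertex. A point of $\cF'$
contributes $f^\top x\ge-D\|x\|_1$, while a vertex outside $\cF'$ contributes at
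most $D\|x\|_1-\sqrt N\gamma$. So $\phi_N(x)=\max_{f\in\cF'}f^\top x$ whenever
$2D\|x\|_1\le\sqrt N\gamma$. This proves the second claim of (ii). It also
proves (i), where $\gamma>0$ is constant. \qed

\subsection{Proof of Lemma \ref{lem_hyp}}

For $j\in\oJ$, put $\sigma_j=\sum_{k:\alpha_k>0}A_{jk}$. Then
$r_j\ge\alpha_{\min}\sigma_j$ and $\|a_j\|_\infty\le(1\vee\xi)\sigma_j$, so
$\rho\le\rho_0$ and $B\le\rho_0/\ok_K$. Thus \eqref{C1} gives $B^2=o(N)$ and
$\rho^3=o(N)$. Note that
$e_j\le\eta_\infty\|a_j\|_\infty/r_j\le\rho\eta_\infty$.

Under \eqref{C2}, we have $B\eta_\infty=o_\PP(N^{-1/2})$, so
$\max_je_j=o_\PP(1)$. Also
$\epsilon\le\eta_\infty\sum(r_j+X_j)\|a_j\|_\infty/r_j$, and this sum has mean
at most $2K$. Assumption \ref{ass_rate} follows.

Under \eqref{C3}, we have $\max_je_j\le1/2$, and so
\[
\epsilon\le4\sum r_je_j+\sum(X_j-3r_j)_+\le4K\eta_1+\sum(X_j-3r_j)_+ .
\]
Since $x_+\le\exp(x)$ and $\EE\exp(NX_j)\le\exp(2Nr_j)$, we get
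$N\,\EE(X_j-3r_j)_+\le\exp(-Nr_j)$. The bound in \eqref{missing} then gives
$\epsilon=O_\PP(\eta_1+1/N)$, and Assumption \ref{ass_rate} follows again.

In both cases $\eta_1=o_\PP(N^{-1/2})$. Moreover, $D\le C_d$ and
$d(\wh A_k,A_k)\le C_d\eta_1$, which gives Assumption \ref{ass_d}. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $w=H^{1/2}(\wt\alpha-\alpha)$ and $\Gamma=\Sigma^{+1/2}H^{-1/2}P$. Then
\[
\Sigma^{+1/2}(\wt\alpha-\alpha)=\Gamma w+(\theta^\top w)\,\Sigma^{+1/2}\alpha .
\]
By \eqref{cov}, $\Sigma$ has rank $K-1$ and
$\Gamma\Gamma^\top=\diag(\bI_{K-1},0)$. Theorem \ref{thm_exp} and the
Lindeberg--Feller theorem show that $\sqrt N\,\Gamma w$ has the stated limit.

For the second term, note that $H_{kk}\le\rho$. Eigenvalue interlacing for
$\Sigma=H^{-1}-\alpha\alpha^\top$ gives $\|\Sigma^+\|\le\|H\|\le K\rho$. By
\eqref{wls},
$\sum_{j\in J}\wh a_j^\top\wt\alpha=\wh\alpha^\top\wh V\wt\alpha
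=\sum_{j\in J}X_j=1$. Therefore
\[
|\theta^\top w|=\Bigl|\sum a_j^\top\wt\alpha-\sum_{j\in J}\wh a_j^\top\wt\alpha\Bigr|
\le(\epsilon+\rho\mu)\|\wt\alpha\|_1 .
\]
Since $\|\wt\alpha\|_1\le1+\|w\|/\kappa=O_\PP(1)$, the second term is
$O_\PP(\sqrt\rho\,\epsilon+\rho^{3/2}/N)=o_\PP(N^{-1/2})$. \qed

\subsection{Proof of Proposition \ref{prop_nec}}

Assumption \ref{ass_rate} holds, so \eqref{rate} and \eqref{weights} apply. With
probability tending to one, $\oJ\subseteq\wh J$, the matrix $\wh V$ is
invertible, and $\wh\alpha\ge\alpha/2$ coordinatewise. The last fact gives
$\wh r_\ell\ge\wh a_\ell^\top\alpha/2$ for all $\ell$. By \eqref{wls},
\[
q(\wt\alpha)\le q(\alpha)\le O_\PP(1/N)+2\sum_{\ell\notin\oJ}\wh a_\ell^\top\alpha
=o_\PP(N^{-1/2}).
\]
Since $\kappa>0$, the terms of $q$ indexed by $\oJ$ force $\wt\alpha=O_\PP(1)$.
For $j\notin\oJ$ we have $a_j^\top\alpha=0$, so $\wh r_j=O_\PP(N^{-1/2})$, and
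\[
\mathbf 1\{j\in\wh J\}\,(\wh a_j^\top\wt\alpha)^2\le\wh r_j\,q(\wt\alpha)
=o_\PP(1/N).
\]
Replacing $\wh a_j$ by $a_j$ proves \eqref{pinned}.

Suppose that the normal limit holds. Then $\sqrt Na_j^\top(\wt\alpha-\alpha)$
has a normal limit of variance $a_j^\top\Sigma a_j=a_j^\top H^{-1}a_j>0$. This
limit has no atom at zero, so \eqref{pinned} forces $\PP(j\in\wh J)\to0$ for
each of the finitely many $j\notin\oJ$. The converse follows from Theorem
\ref{thm_exp}, \eqref{cov} and the central limit theorem. \qed

\subsection{Proof of Proposition \ref{prop_suf}}

By \eqref{var}, \eqref{rate} and \eqref{weights},
\[
\sum X_j\wh y_j=\theta+S-\Bigl(\sum\frac{X_jz_jz_j^\top}{1+t_j}\Bigr)h
+O(B\epsilon)=\theta+O_\PP(N^{-1/2}).
\]
Multiply by the $k$th row of $H^{1/2}$, whose norm is
$\sqrt{H_{kk}}\le\sqrt\rho$. As $(H\alpha)_k=1-m_k$, this gives
\[
\sum X_j\wh A_{jk}/\wh r_j=1-m_k+O_\PP\bigl(\sqrt{\rho/N}\bigr).
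\]
The optimality conditions for $\wh\alpha$ make the left side equal to $1$
whenever $\wh\alpha_k>0$. So, with probability tending to one, only topics with
$m_k=0$ receive positive weight. For these topics, $\wh A_k$ vanishes outside
$\oJ$. \qed

\end{document}
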